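# Representable actions, peri-abelian categories and the Three Subobjects Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semi-abelian category is peri-abelian if and only if the Higgins, Huq and Smith commutators of all pairs of normal subobjects coincide, and if and only if it satisfies the Three Subobjects Lemma. Every action representable category has these properties. Every action accessible category satisfies the Three Subobjects Lemma for Huq commutators. The universal central extension condition follows from normality of Higgins commutators alone, and also from action accessibility alone. With two new counterexamples, this determines all implications among nine conditions on semi-abelian categories. For nilpotent varieties and for algebras over operads, action accessibility, algebraic coherence and peri-abelianness are equivalent.

## 1. Introduction

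Semi-abelian categories do not by themselves support the commutator calculus of groups and Lie algebras. Several extra axioms have been introduced to recover it. We determine which one is necessary and sufficient, and how the others are related to it.

Throughout, $\mathcal X$ is semi-abelian. For $K,L\lhd X$ there are three commutators,
$$[K,L]\le [K,L]_X\le [K,L]^S .$$
They are the Higgins commutator, its normal closure in $X$ (the Huq commutator), and the normalisation of the Smith commutator. We write $[K_1,\dots,K_n]$ for higher Higgins commutators and $\overline S$ for the normal closure of $S$. We consider the following conditions.

- **(SH)** $[K,L]_X=[K,L]^S$ for all $K,L\lhd X$.
- **(NH)** $[K,L]\lhd X$ for all $K,L\lhd X$. The special case $K=L$ is called **(WNH)**.
- **(PA)** $[K,K]=[K,K]^S$ for all $K\lhd X$. By [GV, Proposition 2.5], this says that $\mathcal X$ is *peri-abelian* in Bourn's sense: change of base of points commutes with abelianisation.
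- **(AC)** *Algebraic coherence* [CGV2]: if $Y\rightleftarrows B$ is a split epimorphism with kernel $M$, and $Y=Y_1\vee Y_2$ with $B\le Y_i$, then $M=(M\wedge Y_1)\vee(M\wedge Y_2)$.
- **(AR)** *Action representability* [BJK]: each functor $\mathrm{SplExt}(-,K)$, of isomorphism classes of split extensions with kernel $K$, is representable.
- **(WAR)** *Weak action representability* [Ja]: each such functor embeds in a representable one.
- **(AA)** *Action accessibility* [BJ]: each split extension with kernel $K$ maps to a subterminal object of the category of such extensions.
- **(UCE)** [CV]: if $f\colon A\to B$ and $g\colon B\to C$ are central extensions and $B$ is perfect, then $gf$ is central.

### Previous results

Gray and Van der Linden [GV] proved
$$\text{(SH)}+\text{(WNH)}\Rightarrow\text{(PA)}\Rightarrow\text{(WNH)},\qquad \text{(PA)}\Rightarrow\text{(UCE)}.$$
Cigoli, Gray and Van der Linden [CGV2] proved that (AC) implies (SH), (NH) and the Three Subobjects Lemma. Algebraic coherence has remained the hypothesis for the resulting theory, including the $n$-ary lemma of Simeu and Van der Linden [SV], Hall's nilpotency criterion [G1], and the recent description of central extensions relative to nilpotent objects by iterated Huq commutators [GGV].

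It is also known that (AR) ⇒ (WAR) ⇒ (AA) ⇒ (SH) [Ja, BJ], and that (AC) does not imply (AA) [GGHVV]. The conditions (AC) and (AA) agree for varieties of algebras with one bilinear product over an infinite field [GTVV].

### New results

**Theorem A.** *(WNH) is equivalent to (NH). Moreover, the following are equivalent.*

1. *$\mathcal X$ is peri-abelian.*
2. *$[K,L]=[K,L]_X=[K,L]^S$ for all $K,L\lhd X$; that is, (SH) and (NH) hold.*
3. *The Three Subobjects Lemma holds: for all $K,L,M\lhd X$,*
$$[K,L,M]=[[K,L],M]\vee[K,[L,M]].$$
4. *For all $n\ge2$ and $K_1,\dots,K_n\lhd X$,*
$$[K_1,\dots,K_n]=\bigvee_{\sigma\in \mathrm{Sym}\{2,\dots,n\}}[\cdots[[K_1,K_{\sigma 2}],K_{\sigma 3}],\dots,K_{\sigma n}].$$

Let **(J)**, for Jacobi, be the Huq version of (3): for all $K,L,M\lhd X$,
$$\overline{[K,L,M]}=[[K,L]_X,M]_X\vee[K,[L,M]_X]_X .$$
The left side is symmetric, so (J) implies the usual three subgroups inequality. By Theorem A, (PA) implies (J).

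**Theorem B.** *Every action accessible semi-abelian category satisfies (J).*

**Theorem C.** *Every action representable semi-abelian category is peri-abelian.*

Thus the existence of objects playing the role of $\mathrm{Aut}(K)$ forces the whole commutator calculus of Theorem A.

**Theorem D.** *Each of (NH) and (J) implies (UCE). In particular, every action accessible semi-abelian category satisfies (UCE).*

**Theorem E.** *One of the nine conditions below implies another if and only if the implication follows by transitivity from*
$$\text{(AR)}\Rightarrow\text{(WAR)}\Rightarrow\text{(AA)}\Rightarrow\text{(J)}\Rightarrow\text{(SH)},$$
$$\text{(AR)}\Rightarrow\text{(PA)}\Rightarrow\text{(NH)}\Rightarrow\text{(UCE)},\qquad \text{(AC)}\Rightarrow\text{(PA)}\Rightarrow\text{(J)}\Rightarrow\text{(UCE)}.$$

In particular, Theorem C becomes false if its hypothesis is weakened to (WAR), or if its conclusion is strengthened to (AC).

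A *graded variety* is a variety of modules over a commutative ring, with multilinear operations of positive arity, whose free algebras are graded by degree in the generators. The algebras over any operad of modules without constants form one.

**Theorem F.** *In a graded variety, or a semi-abelian variety all of whose algebras are nilpotent, (AA), (AC), (PA) and (J) are equivalent.*

## 2. Tools

We use the following known facts.

**(F1)** [BB] Finite joins and meets of normal subobjects are normal. Regular epimorphisms preserve normal subobjects. Direct images preserve joins, and $f^{-1}f(S)=\operatorname{Ker}f\vee S$. Hence Dedekind's law holds: if $N\lhd X$ and $N\le T$, then $(N\vee S)\wedge T=N\vee(S\wedge T)$. The domain of a split epimorphism is the join of its kernel and its section.

**(F2)** [MM, HV] Higgins commutators are symmetric, monotone, independent of the ambient object, and preserved by direct images. For arbitrary subobjects of $X$,
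$$[A,B\vee C]=[A,B]\vee[A,C]\vee[A,B,C],$$
$$[[A,B],C]\le[A,B,C],\qquad [A,B,B]\le[A,B].$$
Also $[A,B]\lhd A\vee B$ and $\overline A=A\vee[A,X]$.

**(F3)** [HV] For $K,L\lhd X$ we have $[K,L]^S=[K,L]\vee[K,L,X]$. This is a normal subobject of $X$ contained in $K\wedge L$. In particular $[K,X]^S=[K,X]$.

**(F4)** [BJ, CM] An action accessible category satisfies (SH), and in it centralisers of normal subobjects exist and are normal. So if $K\lhd X$, $A\le X$ and $[A,K]=0$, then $[\overline A,K]^S=0$.

**Lemma 1.** *Let $N,L\lhd X$, $A\le X$ and $T\le L$. Then*
$$[N\vee A,T]\le[N,L]^S\vee[A,T].$$
*In particular, if $N$ is central then $[N\vee A,T]=[A,T]$ for all $A,T\le X$.*

*Proof.* By (F2), the left side is contained in $[N,L]\vee[A,T]\vee[N,L,X]$. Apply (F3). For the last statement take $L=X$. ∎

**Lemma 2.** *Let $r$ be an idempotent endomorphism of $Y$ with kernel $M$. Call $A\le Y$ stable if $rA\le A$.*

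*(a) If $A$ is stable, then $A=(A\wedge M)\vee rA$.*

*(b) If $Q\lhd Y$, $Q\le M$ and $A\le Q\vee rY$, then $A\wedge M\le Q$.*

*(c) If $K,L\lhd Y$ are stable, then*
$$(K\vee L)\wedge M=(K\wedge M)\vee(L\wedge M),$$
$$[K,L]\wedge M\le[K\wedge M,L]^S\vee[K,L\wedge M]^S.$$

*Proof.* Part (a) holds because $A\to rA$ is split. Part (b) is Dedekind's law, since $rY\wedge M=0$. For (c), part (a) gives $K\vee L\le(K\wedge M)\vee(L\wedge M)\vee rY$. Part (a) and two applications of Lemma 1 give
$$[K,L]\le[K\wedge M,L]^S\vee[K,L\wedge M]^S\vee[rK,rL].$$
Apply (b) to both inequalities. ∎

**Notation for coproducts.** Let $Y=X_1+\dots+X_n$. Let $r_i\colon Y\to Y$ kill $X_i$ and fix the other summands. Its kernel $N_i$ is the normal closure of $X_i$. Write $N_{ij}=N_i\wedge N_j$, and similarly for more indices. The $r_i$ commute, so all these subobjects are stable under every $r_k$.

Subobjects $X_i\le X$ induce a morphism $\pi\colon Y\to X$, and by definition
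$$[X_1,\dots,X_n]=\pi(N_{1\dots n}).$$
If $X_i\lhd X$, then $\pi(N_i)=X_i$.

**Lemma 3.** *$N_{ij}=[N_i,N_j]^S$ for $i\ne j$.*

*Proof.* Grouping the remaining summands, we may assume $(i,j)=(1,2)$ and $n=3$, possibly with $X_3=0$. Then
$$N_{12}=N_{123}\vee r_3N_{12}\le[X_1,X_2,X_3]\vee[X_1,X_2]\le[N_1,N_2]^S\le N_{12}.\qquad∎$$

The next lemma recovers a mixed commutator from the commutator of one subobject with itself. It holds in every semi-abelian category.

**Lemma 4 (polarisation).** *Let $E=N_1\vee N_2$. Then $[E,E]\wedge N_{12}=[N_1,N_2]$.*

*Proof.* Put $C=N_{12}$ and $D=[N_1,N_2]$. Then $D\lhd E$ and $D\le [E,E]\wedge C$. By (F2),
$$[C,E]=[C,N_1]\vee[C,N_2]\vee[C,N_1,N_2]\le D.$$
Put $A=r_2N_1$, $B=r_1N_2$ and $H=A\vee B$. Lemma 2(a) gives $E=C\vee H$. Applying Lemma 1 twice inside $E$ gives
$$[E,E]\le[C,E]\vee[H,H]\le D\vee H.$$

The morphism $r_2$ fixes $A$ and kills $B$, while $r_1$ fixes $B$ and kills $A$. So the composite of the regular epimorphism $A+B\to H$ with $\langle r_2,r_1\rangle$ is the canonical morphism $A+B\to A\times B$ followed by a monomorphism. Taking the image of its kernel gives $H\wedge C=[A,B]\le D$.

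Dedekind's law in $E$ now yields
$$[E,E]\wedge C\le(D\vee H)\wedge C=D\vee(H\wedge C)=D.\qquad∎$$

## 3. Proof of Theorem A

Let $K,L\lhd X$. Take $Y=K+L+X$ and $E=N_1\vee N_2\lhd Y$.

**(WNH) ⇒ (NH).** By (WNH), $[E,E]\lhd Y$. By Lemma 4, $[N_1,N_2]\lhd Y$. Its image under the split epimorphism $\pi$ is $[K,L]$, which is therefore normal in $X$. The converse is trivial.

**(1) ⇒ (2).** Lemma 3 and (PA) give
$$N_{12}=[N_1,N_2]^S\le[E,E]^S=[E,E].$$
Hence $N_{12}=[N_1,N_2]$ by Lemma 4. So
$$[K,L,X]=\pi(N_{123})\le\pi[N_1,N_2]=[K,L],$$
and (F3) gives (2).

**(2) ⇒ (3).** Under (2), Lemma 2(c) becomes a Leibniz rule. In any coproduct, if $U$ and $V$ are normal and stable under $r_k$, then
$$[U,V]\wedge N_k=[U\wedge N_k,V]\vee[U,V\wedge N_k].\tag{L}$$
In $K+L+M$, this rule and Lemma 3 give
$$N_{123}=[N_1,N_3]\wedge N_2=[[N_1,N_2],N_3]\vee[N_1,[N_2,N_3]].$$
Apply $\pi$.

**(3) ⇒ (1).** We have $[K,X,K]=[[K,X],K]\le[K,K]$. Apply (F3).

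**(4) ⇒ (3).** Take $n=3$ and $K_1=L$.

**(2) and (3) ⇒ (4).** By (2) and Lemma 1, commutators of normal subobjects are normal and distribute over finite joins of normal subobjects. By a *word* in some subobjects we mean an iterated binary commutator using each of them exactly once.

In $K_1+\dots+K_n$, we claim that $N_{1\dots m}$ is the join of all words in $N_1,\dots,N_m$. Every such word is normal, stable under all $r_k$, and contained in $N_{1\dots m}$. The claim is trivial for $m=1$. Assume it for $m$. By Lemma 2(c), $N_{1\dots m+1}$ is the join of the $w\wedge N_{m+1}$, where $w$ runs over those words. By repeated use of (L), $w\wedge N_{m+1}$ is the join of the words obtained from $w$ by replacing one letter $N_i$ by $N_i\wedge N_{m+1}=[N_i,N_{m+1}]$. This proves the claim.

Applying $\pi$ shows that $[K_1,\dots,K_n]$ is the join of all words in $K_1,\dots,K_n$. By (3) and (F2),
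$$[U,[V,W]]\le[[U,V],W]\vee[[U,W],V]$$
for normal $U,V,W$. By induction on the length of a word $w$, it follows that $[U,w]$ is contained in the join of the left-normed commutators that start with $U$ and continue with the letters of $w$ in some order. By symmetry of the commutator, each word in $K_1,\dots,K_n$ has the form $[\cdots[[K_1,w_1],w_2],\dots,w_k]$. This gives (4). ∎

## 4. Action accessibility

We first record two consequences of (J). Taking $L=X$ gives $[K,M,X]\le[K,M]_X$, so **(J) implies (SH)**. Taking the two outer entries equal gives, for $N,W\lhd X$,
$$[[W,W],N]\le\overline{[W,N,W]}=[[N,W]_X,W]_X.\tag{J$'$}$$

**Proof of Theorem B.** Modulo $\overline{[K,L,M]}$, the subobject $[K,L]$ commutes with $M$. By (F4), so does its normal closure. The same argument applies to $[L,M]$ and $K$. This proves the inclusion $\ge$ in (J).

For the other inclusion, take $Y=X_1+X_2+X_3=K+L+M$, and put
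$$Q=[N_{12},N_3]^S\vee[N_1,N_{23}]^S,\qquad C=r_3N_{12}.$$
Then $Q\lhd Y$ and $Q\le N_3$. Since $Y=N_3\vee r_3Y$, Lemma 1 gives
$$[Y,C]\le[N_3,N_{12}]^S\vee r_3[Y,N_{12}]\le Q\vee C.$$
Hence $Q\vee C=Q\vee\overline C$ is normal in $Y$.

Since $N_2=N_{23}\vee r_3N_2$ and $r_3X_1=X_1$, Lemma 1 also gives
$$[N_2,X_1]\le[N_{23},N_1]^S\vee r_3[N_2,X_1]\le Q\vee C.$$
So $X_1$ commutes with $N_2$ modulo $Q\vee C$. By (F4), so does its normal closure $N_1$. Lemma 3 and (SH) now give
$$N_{12}=[N_1,N_2]_Y\le Q\vee C\le Q\vee r_3Y.$$
By Lemma 2(b), followed by Lemma 3 and (SH),
$$N_{123}\le Q=[[N_1,N_2]_Y,N_3]_Y\vee[N_1,[N_2,N_3]_Y]_Y.$$
Finally apply $\pi$, using $\pi([U,V]_Y)\le[\pi U,\pi V]_X$. ∎

As an application, we extend Hall's criterion, proved under (AC) in [G1]. The argument is the classical one.

**Corollary 5.** *Suppose $\mathcal X$ is peri-abelian or action accessible. If $N\lhd X$, and both $N$ and $X/[N,N]_X$ are nilpotent, then $X$ is nilpotent.*

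*Proof.* Put $\Gamma_1=N$ and $\Gamma_{i+1}=[\Gamma_i,N]_X$. By (NH) or (F4), $\Gamma_i$ is the normal closure of the $i$th term of the lower central series of $N$. So $\Gamma_i=0$ for large $i$.

For $U\lhd X$ write $\partial U=[U,X]$. By Lemma 1, $\partial$ preserves finite joins. Condition (J) gives
$$\partial[U,V]_X\le[\partial U,V]_X\vee[U,\partial V]_X,\qquad[\Gamma_i,\Gamma_2]_X\le\Gamma_{i+2}.$$
Choose $p$ with $\partial^pX\le\Gamma_2$. If $\partial^q\Gamma_i\le\Gamma_{i+1}$, then
$$\partial^{p+q}\Gamma_{i+1}\le\bigvee_{a+b=p+q}[\partial^a\Gamma_i,\partial^bN]_X\le[\Gamma_{i+1},N]_X\vee[\Gamma_i,\Gamma_2]_X\le\Gamma_{i+2}.$$
By induction, some power of $\partial$ sends each $\Gamma_i$ into $\Gamma_{i+1}$. Hence some power kills $X$. ∎

## 5. Proof of Theorem C

By an *action* on $W$ we mean an isomorphism class of split extensions with a specified kernel $\kappa\colon W\to Y$. Action representability implies:

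**(R)** Actions of $B_1$ and $B_2$ on an object extend uniquely to an action of $B_1+B_2$.

The *twist* of an action by an automorphism $\sigma$ of $W$ replaces $\kappa$ by $\kappa\sigma^{-1}$. Twisting commutes with restriction. An action equals its twist exactly when $\sigma$ extends to an automorphism of $Y$ compatible with the projection and the section.

Since (AR) implies (AA), we may use (F4) and (J). By Theorem A it suffices to prove (WNH). By [GV, Proposition 2.1], it suffices to show $[K,K]\lhd P$ when $K$ is the kernel of a split epimorphism $P\rightleftarrows B$.

The idea is to express $[K,K]$ as the intersection of two copies of $K$, each invariant under its own copy of $B$.

**Construction.** Let $\eta\colon K\to Z=K/[K,K]$ be the abelianisation, and put $W=K\times Z$. We regard $Z$ as the central subobject $0\times Z$ of $W$. As $Z$ is an internal abelian group,
$$\sigma(k,z)=(k,z+\eta k)$$
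defines an automorphism of $W$. It is the identity on $Z$ and induces the identity on $W/Z=K$. Put
$$K_1=K\times0,\qquad K_2=\sigma K_1,\qquad D=K_1\wedge K_2=[K,K]\times0\le[W,W].$$

Let $\xi_1$ be the action $W\to P\times Z\rightleftarrows B$, whose section has zero $Z$-component. Let $\xi_2$ be its twist by $\sigma$. By (R), there is a split extension
$$W\to Y\rightleftarrows B+B$$
restricting to $\xi_1$ and $\xi_2$. Let $Y_i\le Y$ be the inverse image of the $i$th summand. The isomorphism $Y_i\cong P\times Z$ carries $K_i$ to $K\times0$. Hence $K_i\lhd Y_i$.

**Step 1: $Z\lhd Y$.** Consider the action $W\times Z\to Y\times Z\rightleftarrows B+B$ and the automorphism
$$\tau(k,z,z')=(k,z+z',z')$$
of $W\times Z$. The same formula defines an automorphism of $P\times Z\times Z$ compatible with the projection and the section. Moreover $\tau$ commutes with $\sigma\times1$. So twisting by $\tau$ leaves both restrictions of this action unchanged.

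By uniqueness in (R), twisting by $\tau$ leaves the action itself unchanged. Thus $\tau$ extends to an automorphism of $Y\times Z$. The last factor is normal in $Y\times Z$, so its image $\{(0,z,z)\}$ is normal too. Projecting to $Y$ gives $Z\lhd Y$.

**Step 2: a morphism $\rho\colon Y\to P$.** The quotient $Y/Z$ is a split extension of $B+B$ with kernel $K$. Both of its restrictions are the original action $P$, because $\sigma$ induces the identity on $K$. By (R), $Y/Z$ is the pullback of $P$ along the codiagonal $B+B\to B$.

We obtain $\rho\colon Y\to P$, which restricts on $W$ to the projection onto $K$ and satisfies $\rho(Y_i)=P$. For $N=\operatorname{Ker}\rho$ it follows that
$$N\wedge W=Z,\qquad Y=N\vee Y_1=N\vee Y_2.$$

**Step 3: $D\lhd Y$.** We have $[N,W]_Y\le Z$ and $[Z,W]=0$. So (J′) gives $[D,N]=0$, and (F4) gives $[\overline D,N]^S=0$. By Lemma 1, for $i=1,2$,
$$[Y,D]=[N\vee Y_i,D]\le[Y_i,D]\le[Y_i,K_i]\le K_i.$$
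Therefore $[Y,D]\le K_1\wedge K_2=D$, so $D\lhd Y$. As $\rho$ is a regular epimorphism, $[K,K]=\rho(D)$ is normal in $P$. ∎

## 6. Proof of Theorem D

Let $f\colon A\to B$ and $g\colon B\to C$ be central extensions with $B$ perfect, and put $K=\operatorname{Ker}(gf)$. We begin with the reduction used in [GV]. Since $f[A,A]=B$, we have $A=\operatorname{Ker}f\vee[A,A]$. By Lemma 1, $[A,K]=[[A,A],K]$. We must show that this vanishes.

**Assume (J).** Centrality of $g$ gives $[K,A]\le\operatorname{Ker}f$, so $[[K,A],A]=0$. Now (J′) gives $[[A,A],K]=0$.

**Assume (NH).** The kernel pair of any central extension $h\colon U\to V$ is
$$\mathrm{Eq}(h)=(\operatorname{Ker}h\times0)\vee\Delta_U,$$
where $\Delta_U$ is the diagonal and $\operatorname{Ker}h\times0$ is central. By Lemma 1,
$$[\mathrm{Eq}(h),\mathrm{Eq}(h)]=\Delta_{[U,U]}.$$
In particular $\Delta_U\lhd\mathrm{Eq}(h)$.

Now $\mathrm{Eq}(f)$ is the inverse image of $\Delta_B$ under $\mathrm{Eq}(gf)\to\mathrm{Eq}(g)$, so it is normal in $\mathrm{Eq}(gf)$. By (NH), its derived subobject $\Delta_{[A,A]}$ is normal in $\mathrm{Eq}(gf)$ as well. This subobject meets the normal subobject $K\times0$ trivially, so the two commute. Applying the first projection gives $[[A,A],K]=0$. ∎

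## 7. Two counterexamples and the proof of Theorem E

Both examples have the following form. Fix a finite set of *sorts* and a list of operations $s\times t\to u$ between sorts. An algebra is an $\mathbb F_2$-vector space $Y=\bigoplus_sY_s$ with a bilinear map $Y_s\times Y_t\to Y_u$ for each listed operation. The projections onto the sorts count as unary operations.

Let $X$ be the algebra in which every $X_s$ is $\mathbb F_2$ and every listed operation is multiplication. Let $\mathcal V$ be the variety generated by $X$. It is a variety of $\Omega$-groups, hence semi-abelian. Its normal subobjects are the ideals, and $[K,K]$ is the span of all products of elements of $K$. Evaluation in $X$ shows:

**(∗)** Two monomials of the same sort that involve the same set of variables are equal in $\mathcal V$.

### Example 1: (WAR) does not imply (NH)

Take sorts $e,a,b$ and three operations, all written as juxtaposition:
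$$e\times e\to e,\qquad a\times e\to e,\qquad b\times e\to a.$$
The ideal $X_e\oplus X_a$ of $X$ has derived subobject $X_e$, which is not an ideal. So (NH) fails.

To prove (WAR), fix $K\in\mathcal V$. The ring $K_e$ is Boolean, so the set $\Sigma$ of nonzero ring homomorphisms $K_e\to\mathbb F_2$ separates its points. For each $\chi\in\Sigma$ fix $k\in K_e$ with $\chi(k)=1$. Whenever $K\lhd Y$, define a sort-preserving linear map $\hat\chi\colon Y\to X$ by
$$\hat\chi(y)=\chi(yk)\quad(y\in Y_e\text{ or }y\in Y_a),\qquad\hat\chi(y)=\chi((yk)k)\quad(y\in Y_b).$$
By (∗), this is a homomorphism. It extends $\chi$, and its restriction to $K$ does not depend on $Y$.

Let $H\in\mathcal V$ have $H_b=\mathrm{Hom}_{\mathbb F_2}(K_e,K_a)$ and its other sorts zero. Send $y\in Y_b$ to multiplication by $y$, and send the other sorts to zero. This is a homomorphism $Y\to H$, since no product has sort $b$.

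A split extension $K\to Y\rightleftarrows B$ thus gives a morphism $B\to X^\Sigma\times H$, naturally in $B$. We check that this morphism determines all products between $B$ and $K$, and hence the action.

- A product $uv$ with value in $K_e$ is determined by the values $\chi(uv)=\hat\chi(u)\hat\chi(v)$.
- The products $B_b\times K_e\to K_a$ are recorded in $H$.
- For $u\in K_b$ and $v\in B_e$, (∗) gives $uv=um$, where $m=(uv)v\in K_e$. The element $m$ is determined by $\chi(m)=\hat\chi(u)\hat\chi(v)$, and $um$ is a product inside $K$.

So $\mathrm{SplExt}(-,K)$ embeds in $\mathrm{Hom}(-,X^\Sigma\times H)$. ∎

### Example 2: (AR) does not imply (AC)

Take sorts $a_1,a_2,c,d,b$, and put $M=\{a_1,a_2,c,d\}$. For every pair of sorts $(s,t)$, except when $s=b$ and $t\in M$, take an operation $s\times t\to s$, written $x\cdot y$. Add two further operations
$$a_1\times a_2\to c,\qquad c\times b\to d.$$

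**Failure of (AC).** The projection $\varepsilon$ onto $X_b$ is an idempotent endomorphism of $X$, with kernel $X_M=\bigoplus_{s\in M}X_s$. The subalgebras $X_{a_i}\oplus X_b$ together generate $X$. Their kernels $X_{a_i}$ generate only $X_{a_1}\oplus X_{a_2}\oplus X_c\ne X_M$.

**Extending homomorphisms into $X$.** Each sort of an algebra in $\mathcal V$ is a Boolean ring. Summing $x\cdot y+y\cdot z+z\cdot x$ over the sorts gives a majority term, so $\mathcal V$ is congruence distributive.

We use Jónsson's lemma [Jo] in the following form. If $K\le X^I$, then every homomorphism from $K$ onto a subdirectly irreducible algebra factors through the restriction to $K$ of an ultrafilter limit map $X^I\to X$.

The only ideals of a subalgebra $A\le X$ are $0$, $A\cap X_M$ and $A$. So nonzero subalgebras of $X$ are subdirectly irreducible, and their quotients embed in $X$. Also, every homomorphism $A\to X$ is the restriction of $1$, $\varepsilon$ or $0$. Jónsson's lemma therefore shows that:

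- every algebra of $\mathcal V$ embeds in a power of $X$;
- for $K\le Y$, every homomorphism $\varphi\colon K\to X$ extends to $Y$.

If $K\lhd Y$ and $\varphi\ne0$, the extension is unique. Indeed, choose $k$ in some sort of $K$ with $\varphi(k)=1$. For $y\in Y_s$, one of $y\cdot k$ and $k\cdot y$ is defined. It lies in $K$, and its image under $\varphi$ determines the image of $y$.

**The representing object.** Fix $K$, and embed it in $X^\Sigma$, where $\Sigma$ is now the set of nonzero homomorphisms $K\to X$. Let $T_s$ consist of the elements of sort $s$ of $X^\Sigma$ all of whose products with elements of $K$ lie in $K$. We claim that $T=\bigoplus_s T_s$ is a subalgebra.

Let $x\in T_s$, $y\in T_t$ and $k\in K_v$. Let $\omega$ be an operation defined on $(s,t)$, and let $m$ be a product of $\omega(x,y)$ with $k$, in either order. We must show $m\in K$.

- Suppose $x\cdot k$ is defined. By (∗), replacing $x$ by $x\cdot k\in K$ does not change $m$. As $\omega(x\cdot k,y)\in K$, we get $m\in K$.
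- Otherwise $s=b$ and $v\in M$. Then $t=b$, and $m=\omega'(k,x\cdot y)$ for some operation $\omega'$. By (∗), $m=\omega'(k\cdot x,y)\in K$.

Thus $K\lhd T$. By unique extension, whenever $K\lhd Y$ there is exactly one morphism $Y\to T$ that is the identity on $K$.

A split extension $K\to Y\rightleftarrows B$ therefore gives a morphism $g\colon B\to Y\to T$. Conversely, a morphism $g\colon B\to T$ gives the split extension
$$Y_g=\{(t,\beta)\in T\times B: t-g(\beta)\in K\}$$
with section $\langle g,1\rangle$. The unique morphism $Y_g\to T$ is the first projection, so it recovers $g$. The induced morphism $Y\to Y_g$ is an isomorphism by the split short five lemma. These constructions are natural in $B$, so $T$ represents $\mathrm{SplExt}(-,K)$. ∎

### Proof of Theorem E

The displayed implications are either proved above or recalled in the introduction. Consider the following six categories.

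| Category | Satisfies | Fails |
|---|---|---|
| Example 1 | (WAR) | (NH) |
| Example 2 | (AR) | (AC) |
| Groups of derived length at most 3 [G2] | (AA) | (WAR) |
| Equationally linear Heyting semilattices [GGHVV] | (AC) | (AA) |
| The ternary rings of [CGV1, §5] | (NH) | (SH) |
| Non-associative algebras [CV, GV] | (SH) | (UCE) |

An implication $P\Rightarrow Q$ is false if, in some row, the satisfied condition implies $P$ and $Q$ implies the failed condition. Every implication not generated by the displayed ones is excluded in this way, using the following rows.

| $P$ | (AR) | (WAR) | (AA) | (AC) | (PA) | (J) | (NH) | (SH) | (UCE) |
|---|---|---|---|---|---|---|---|---|---|
| Rows | 2 | 1 | 1, 3 | 4 | 2, 4 | 1, 4 | 5 | 6 | 1, 5 |

This completes the proof. ∎

## 8. Nilpotent and graded varieties

**Lemma 6.** *Assume (J), and let $Y=Y_1\vee Y_2$ be nilpotent.*

*(a) If $M\lhd Y$, then $[M,M]=[M,M]^S$.*

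*(b) If $Y\rightleftarrows B$ has kernel $M$ and $B\le Y_1\wedge Y_2$, then $M=(M\wedge Y_1)\vee(M\wedge Y_2)$.*

*(c) If $K\lhd Y_1$ and $K\lhd Y_2$, then $K\lhd Y$.*

*Proof.* (a) Put $M_0=M$ and $M_{i+1}=[M_i,Y]$. By (F3) and (J),
$$[M_i,M_j]^S\le[M,M]\vee[M_{i+1},M_j]^S\vee[M_i,M_{j+1}]^S.$$
Iterate this, using $M_i=0$ for large $i$.

(b) Put $A_i=M\wedge Y_i$ and $H=A_1\vee A_2$. By (a) and Lemma 1,
$$[Y,A_i]=[M\vee B,A_i]\le[M,M]\vee A_i.$$
So $H\vee[M,M]=\overline{A_1}\vee\overline{A_2}\vee[M,M]$ is normal in $Y$. Since $Y=H\vee B$, Lemma 2(b) gives $M=H\vee[M,M]$.

Let $(\gamma_k)$ be the lower central series of $M$. If $M=\gamma_k\vee H$, two applications of Lemma 1 inside $M$ give $[M,M]\le\gamma_{k+1}\vee H$. Hence $M=\gamma_{k+1}\vee H$. Since $M$ is nilpotent, $M=H$.

(c) Put $D_0=\overline K$, $D_{n+1}=[D_n,Y]$ and $K_n=K\wedge D_n$. We claim that $D_n=D_{n+1}\vee K_n$. For $n=0$ this follows from $\overline K=K\vee[K,Y]$. If it holds for $n$, then Lemma 1, (F2) and (J′) give
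$$D_{n+1}\le D_{n+2}\vee[K_n,Y_1]\vee[K_n,Y_2]\vee[D_n,Y,Y]\le D_{n+2}\vee K_{n+1}.$$
Thus $\overline K=K\vee D_n$ for every $n$. As $D_n=0$ for large $n$, we get $\overline K=K$. ∎

**Proof of Theorem F.** Each of the four conditions implies (J), and (AC) implies (PA). So assume (J); we deduce (AC) and (AA).

First we show that (b) and (c) hold for every algebra $Y$. In the nilpotent case this is Lemma 6. In the graded case, each truncation $F/F_{>n}$ of a free algebra $F$ is nilpotent, and graded submodules that agree in every truncation are equal. So (b) and (c) hold in $F$ for graded subalgebras and graded retractions. We reduce to that situation.

For (b), put $A_i=M\wedge Y_i$, and let $F$ be free on the disjoint union of the sets $A_1$, $A_2$ and $B$. Let $\hat Y_i$ be generated by $A_i\sqcup B$. Let $\hat M$ be the kernel of the retraction that kills the generators in $A_1\sqcup A_2$. Then
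$$\hat M=(\hat M\wedge\hat Y_1)\vee(\hat M\wedge\hat Y_2).$$
The surjection $F\to Y$ commutes with the retractions. It therefore maps $\hat M$ onto $M$, and $\hat M\wedge\hat Y_i$ into $A_i$. This proves (b).

For (c), let $F$ be free on the disjoint union of the sets $K$, $Y_1$ and $Y_2$. Let $G_i$ be the subalgebra generated by $Y_i$. Let $\hat K$ be the smallest submodule that contains the generators from $K$ and, for $i=1,2$, is closed under operations with one argument in $\hat K$ and all the others in $\hat K\cup G_i$. It is spanned by monomials, hence graded. It is an ideal of both subalgebras $\hat K+G_i$, so $\hat K\lhd F$. Its image in $Y$ is $K$, so $K\lhd Y$.

Statement (b) is (AC). By (c), the subalgebras of an algebra in which a given subalgebra $K$ is normal form a directed family. Since the variety is finitary, $K$ is normal in their union. So normalisers exist, and a semi-abelian category with normalisers is action accessible [BG]. ∎
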